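# Backmapping of topological charge distributions onto Boltzmann-distributed spin structures in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particle models of topological defects give access to microscopic observables only if the eliminated spins can be restored with the correct statistics. For the two-dimensional XY model, a recent generative network achieves this for several observables on small lattices, but misses the specific heat and some global correlation features. Here we construct a training-free sampler with proven accuracy. Its output always carries the prescribed charges, and its distribution lies within any chosen total variation distance $\varepsilon$ of the conditional Boltzmann distribution. Below a size-independent temperature, and for any fixed number of defects at arbitrary separations, its expected cost is polynomial in the number of spins and in $\log(1/\varepsilon)$. Energy fluctuations and topological descriptors are therefore reproduced to arbitrary precision. The proof rests on an extension of Prékopa's theorem to the non-convex XY weight. The results are analytical, and the threshold temperature is not evaluated.

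## I. Introduction

Coarse-grained descriptions of ordered media often retain only the positions and charges of their defects. This is economical, but energies, response functions and correlations depend on the spins that have been discarded. A multiscale scheme thus needs a backmapping step, which draws spins from the Boltzmann distribution conditioned on the defect pattern.

Klos *et al.* [1] addressed this task for the planar XY model with a conditional Wasserstein generative adversarial network. For lattices of side 16 and 32 with up to four defects, they found good agreement with simulations for the magnetization, the helicity modulus and pair correlations. The specific heat deviated significantly, and persistent homology revealed further discrepancies. The method comes with no error bound.

Other recent generative approaches sample the XY model without prescribed defects [2–4]. For that problem, Miao [5] obtained a polynomial-time algorithm at every fixed temperature. It does not provide efficient backmapping by rejection, because every single defect pattern has a probability exponentially small in the volume. In the Villain model, spin waves decouple from the charges [6], but those charges are auxiliary integer variables rather than winding numbers of the spins.

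Fixing the winding numbers turns the XY model into a gradient model with a non-convex potential $V$ and hard walls. Non-convex gradient models have been studied through mixtures of convex ones [7–9] and, at high temperature, through decimation of a sublattice [10]. We borrow both ideas. The theory of Ref. [9] requires $V'(s)\ge\alpha s$ with $\alpha>0$, which the cosine violates near $s=\pi$. Moreover, even monotone potentials can exhibit phase coexistence [7], so symmetry alone does not suggest fast sampling.

In this paper, we prove that backmapping is possible to arbitrary accuracy in polynomial time, at every sufficiently low fixed temperature and for every fixed number of defects. To our knowledge, this is the first such guarantee, even for the defect-free pattern. We let the overall strength of the charges fluctuate, in the spirit of expanded ensembles [11], which restores inversion symmetry. We then show that the XY weight behaves like a log-concave function when integrated against even log-concave functions. Symmetry is known to extend Brunn–Minkowski inequalities to some non-log-concave measures, such as decreasing product measures on unconditional sets [12]. Here we need central symmetry alone to suffice.

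Section II defines the ensemble and Sec. III develops the convexity theory. Section IV describes the sampler, Sec. V gives the main results, and Sec. VI concludes. A three-dimensional decomposition is proved in the Appendix.

## II. Model System

### A. Constrained ensemble

We consider $N=L^2$ spins on a periodic square lattice with even $L\ge4$. The energy is $E=-J\sum_{\langle ij\rangle}\cos(\vartheta_i-\vartheta_j)$, and $\beta=J/k_BT$. The bond field $\varphi_{ij}\in(-\pi,\pi)$ is the principal value of $\vartheta_j-\vartheta_i$. As in Ref. [1], the charge $k_r\in\{0,\pm1\}$ is the circulation of $\varphi$ around the plaquette $r$, divided by $2\pi$. A pattern $k$ is *realizable* if it belongs to some such configuration.

Call a real bond field *integral* if its circulation around every closed walk lies in $2\pi\mathbb Z$. Up to a global rotation, spin configurations correspond to integral fields in the cube $(-\pi,\pi)^{2N}$. Their weight is

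$$
\mathsf w(\varphi)=\prod_e w(\varphi_e),\qquad w(x)=e^{\beta\cos x}\,\mathbf 1_{|x|<\pi}.
$$

Let $\mathcal G$ be the space of lattice gradients, and put

$$
Z(a)=\int_{\mathcal G}\mathsf w(a+g)\,dg .
$$

The integral fields with pattern $k$ form translates of $\mathcal G$, labeled by the winding numbers $n_1,n_2$ along two fixed axes of the torus. Let $Z_k$ be the sum of $Z(a)$ over these translates. Our target $\pi_k$ is the Boltzmann distribution conditioned on $k$. It has density $\mathsf w/Z_k$ on their union, together with a uniform global rotation. We set

$$
R_k=\max\{1,\;Z(0)/Z_k\}.
$$

Thus $\log R_k$ measures the free energy of the defects relative to the defect-free, untwisted ensemble.

Below, $c$ and $C$ denote positive absolute constants. Subscripts indicate further dependencies.

### B. Unimodal weights

We use two classical results.

- **Prékopa's theorem** [13]: marginals of log-concave functions are log-concave.
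- **The Brascamp–Lieb inequality** [14]: a probability density $e^{-U}$ on a convex set, with $U-|u|^2/2D^2$ convex, satisfies $\operatorname{Var}f\le D^2\langle|\nabla f|^2\rangle$.

A function is *unimodal* if it is a positive mixture of even log-concave functions. This class is closed under products, linear substitutions and, by Prékopa's theorem, marginals. Its members are non-increasing along rays from the origin. Every nonnegative even function of one variable that is non-increasing in $|x|$ is unimodal, being a mixture of indicators of intervals. In particular $\mathsf w$ is unimodal, and so

$$
Z(a)\le Z(0)\quad\text{for every bond field }a. \tag{1}
$$

## III. Convexity Analysis

Let $X$ be any linear space of bond fields containing $\mathcal G$. Let $\mu_X$ be the probability measure on $X$ with density proportional to $\mathsf w$. Our goal is a Poincaré inequality for $\mu_X$.

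### A. Decimation

Each bond belongs to the *star* of exactly one site of the odd sublattice. We orient the four bonds of a star outward and write their values as $\varphi_i=h_i-\xi$, where

$$
h\in H=\{h\in\mathbb R^4:\textstyle\sum_ih_i=0\}.
$$

Since $X\supset\mathcal G$, the variable $\xi$ of each star can be varied freely. Integrating it out gives

$$
W(h)=\int_{I(h)}e^{-V_0(h,\xi)}d\xi,\qquad V_0=-\beta\sum_{i=1}^4\cos(h_i-\xi),
$$

where $I(h)=(\max_i h_i-\pi,\ \min_i h_i+\pi)$. This interval has length $\ell(h)$, and $W=0$ when it is empty.

The remaining variable $u$ lies in the subspace $X_0\subset X$ on which every star sums to zero. Its weight is $\prod_xW(\Pi_xu)$, where the restriction $\Pi_x:X_0\to H$ to the star of $x$ is surjective.

The bond weight $w$ is flat near $\pm\pi$. In contrast, $W$ decreases steeply along every ray once $h$ has left the thermal region. This leads to the following decomposition, proved in the Appendix.

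**Lemma 1.** *There are constants $c_*>0$ and $\gamma\ge1$ such that, for large $\beta$,*

$$
W=W_0+\int\Big[K_\omega+\int_0^\infty K_{\omega,s}\,e^{-s}ds\Big]d\omega . \tag{2}
$$

*Here $d\omega$ is a probability measure, and $W_0,K_\omega,K_{\omega,s}$ are bounded, even, upper semicontinuous and log-concave. Uniformly in $\omega$:*

*(a) $W_0$ is supported in the unit ball, and $W_0e^{|h|^2/2}$ is log-concave.*

*(b) $K_{\omega,s}(h)$ is upper semicontinuous and jointly log-concave in $h$ and $\sigma=e^{\gamma s}$. With $\alpha=C\beta^{-1/2}$,*

$$
K_{\omega,s}(h)\le K_{\omega,s+t}(h)\le K_{\omega,s}(e^{-\alpha t}h)\qquad(t\ge0).
$$

*(c) Let $K$ be either $K_\omega$ or $\bar K_\omega=\int_0^1K_{\omega,s}e^{-s}ds$. Then $K=\varrho W_0$ for an even function $\varrho$ with Lipschitz constant at most $e^{-c_*\beta+C\sqrt\beta}$. Moreover, $K(h)\ge e^{-c_*\beta-C\sqrt\beta}\,W_0(0)$ for $|h|\le\beta^{-2}/2$.*

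### B. Prékopa's theorem for the XY weight

Let $M$ be a bounded, compactly supported, unimodal function on $X_0$ that is positive near the origin. We call $M$ *admissible* if

$$
y\mapsto\int M(u)\,G(u,y)\,du
$$

is log-concave whenever $G$ is upper semicontinuous, jointly log-concave, and even in $u$. The parameter $y$ may have any finite dimension. The indicator of a centered ball is admissible by Prékopa's theorem.

**Proposition 2.** *There is an absolute constant $\beta_0$ such that, for $\beta\ge\beta_0$, the following holds. If $M$ is admissible and $\Pi:X_0\to H$ is linear and surjective, then $M(u)W(\Pi u)$ is admissible.*

No constant is lost in this step, so it can be repeated for any number of stars.

*Proof.* Only the log-concavity needs proof. We may take $G$ smooth and positive, by replacing $-\log G$ with mollified Moreau envelopes and using dominated convergence. By restricting to lines, we may take $y$ real.

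For a function $K$ on $H$, define

$$
z(K)=\int M(u)G(u,y)K(\Pi u)\,du,\qquad \psi(K)=-\partial_y\log z(K),\qquad \Gamma(K)=-\partial_y^2\log z(K).
$$

We fix $y$ and must show that $\Gamma(W)\ge0$. Two facts are available.

First, suppose that $K_\tau(h)$ is even in $h$ and jointly log-concave in $(h,\tau)$. Then $-\log z(K_\tau)$ is convex in $(\tau,y)$, because $M$ is admissible. In particular, $\Gamma\ge0$ for each component in Eq. (2).

Second, $z(K)$ integrates $K$ against a unimodal density on the three-dimensional space $H$. A change of variables gives

$$
z\big(K(e^{-t}\,\cdot)\big)\le e^{3t}z(K)\qquad(t\ge0). \tag{3}
$$

Write $z_0,\psi_0,\Gamma_0$ for the values at $W_0$. The functional

$$
\Lambda(K)=z(K)\big[\Gamma(K)-(\psi(K)-\psi_0)^2\big]=-\big(\partial_y^2+2\psi_0\partial_y+\psi_0^2\big)z(K)
$$

is linear in $K$. It suffices to prove $\Lambda(W)\ge0$.

*Step 1: components near the origin.* Let $K=\varrho W_0$ be as in Lemma 1(c), and let $q$ be the Lipschitz bound stated there. Suppose first that $\varrho$ is smooth. By (a), the family $W_0\exp(\tau\varrho-q^2\tau^2)$ is jointly log-concave for small $|\tau|$. Let $\Phi(\tau,y)$ be the associated function $-\log z$. At $\tau=0$,

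$$
\Phi_{\tau\tau}\le2q^2,\qquad \Phi_{yy}=\Gamma_0,\qquad \Phi_{\tau y}=\frac{z(K)}{z_0}\,(\psi(K)-\psi_0).
$$

Convexity gives $\Phi_{\tau y}^2\le\Phi_{\tau\tau}\Phi_{yy}$. The resulting inequality extends to Lipschitz $\varrho$ by mollification. Equation (3) and the lower bound in (c) give $z_0/z(K)\le e^{c_*\beta+C\sqrt\beta}$. Hence, for large $\beta$,

$$
z(K)(\psi(K)-\psi_0)^2\le2q^2\frac{z_0}{z(K)}\,z_0\Gamma_0\le e^{-c_*\beta/2}z_0\Gamma_0. \tag{4}
$$

*Step 2: the tail.* Fix $\omega$. Write $\psi(s)$, $\Gamma(s)$ and $\Phi(s,y)=-\log z$ for the quantities belonging to $K_{\omega,s}$. By (b) and Eq. (3), $-3\alpha\le\Phi_s\le0$. Convexity in $(e^{\gamma s},y)$ gives

$$
\psi'(s)^2\le\Gamma(s)\,(\Phi_{ss}-\gamma\Phi_s).
$$

By the Cauchy–Schwarz inequality, the oscillation $\Delta_j$ of $\psi$ on $[j,j+1]$ therefore satisfies

$$
\Delta_j^2\le3\alpha(1+\gamma)\int_j^{j+1}\Gamma(s)\,ds. \tag{5}
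$$

To justify the derivatives, mollify $\Phi$ in $\sigma$ and pass to the limit in Eq. (5). This is allowed because $\psi$ and $\Gamma$ are continuous in $s$.

Put $\nu(s)=z(K_{\omega,s})e^{-s}$. Its logarithmic derivative lies in $[-1,-3/4]$ for large $\beta$. The number $\bar\psi=\psi(\bar K_\omega)$ is an average of $\psi$ over $[0,1]$, so

$$
(\psi(s)-\bar\psi)^2\le\Big(\sum_{0\le j\le s}\Delta_j\Big)^2\le C\sum_{0\le j\le s}e^{(s-j)/2}\Delta_j^2 .
$$

Since $\int_j^\infty e^{(s-j)/2}\nu\,ds\le C\min_{[j,j+1]}\nu$, Eq. (5) implies

$$
\int_0^\infty(\psi-\bar\psi)^2\nu\,ds\le C\alpha\int_0^\infty\Gamma\nu\,ds .
$$

Also $\int_0^\infty\nu\,ds\le Cz(\bar K_\omega)$. Applying Eq. (4) to $\bar K_\omega$, we obtain

$$
\int_0^\infty(\psi-\psi_0)^2\nu\,ds\le C\alpha\int_0^\infty\Gamma\nu\,ds+Ce^{-c_*\beta/2}z_0\Gamma_0 . \tag{6}
$$

*Step 3: summation.* We apply $\Lambda$ to Eq. (2), using Eq. (4) for $K_\omega$ and Eq. (6) for the tail:

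$$
\Lambda(W)\ge(1-Ce^{-c_*\beta/2})\,z_0\Gamma_0+(1-C\alpha)\iint\Gamma\nu\,ds\,d\omega .
$$

The right-hand side is nonnegative for large $\beta$. ∎

### C. Poincaré inequality

**Proposition 3.** *For $\beta\ge\beta_0$, every $X\supset\mathcal G$ and every Lipschitz function $f$,*

$$
\operatorname{Var}_{\mu_X}f\le C_\beta N^2\,\langle|\nabla f|^2\rangle_{\mu_X}.
$$

*Proof.* The cube lies in the ball of radius $D=\pi\sqrt{2N}$. Starting from the indicator of this ball in $X_0$, Proposition 2 shows that $M=\prod_xW(\Pi_xu)$ is admissible. Consider the probability measure proportional to $Me^{-|u|^2/2D^2}$.

For smooth even $f$, we linearize as in Ref. [15]. With $\epsilon>0$, put

$$
G(u,y)=\exp\Big[-\frac{|u|^2}{2D^2}+yf(u)-\frac{y^2}{2}\big(D^2|\nabla f(u)|^2+\epsilon\big)\Big].
$$

The Hessian of $-\log G$ is positive definite at $y=0$. Hence $G$ is log-concave when restricted to the closed ball and a small interval of $y$. Admissibility at $y=0$, followed by $\epsilon\to0$, gives

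$$
\operatorname{Var}f\le D^2\langle|\nabla f|^2\rangle .
$$

An odd $f$ has mean zero in every even log-concave component of the measure. The same bound then follows by applying the Brascamp–Lieb inequality to each component. Even and odd parts are orthogonal on both sides, so the bound holds for all $f$. Removing the Gaussian factor changes the constant by at most $e^{1/2}$.

To restore the decimated sites, write $\xi_x=\max_i h_i-\pi+\tau_x\ell(h)$, with $h=\Pi_xu$ and $\tau_x\in(0,1)$. The map $(u,\tau)\mapsto\varphi$ has Lipschitz constant at most $C$. Given $u$, the $\tau_x$ are independent, and each density varies by a factor of at most $e^{8\beta}$. Therefore

$$
\operatorname{Var}(f\mid u)\le e^{8\beta}\langle|\nabla_\tau f|^2\mid u\rangle .
$$

Furthermore,

$$
\nabla_u\langle f\mid u\rangle=\langle\nabla_uf\mid u\rangle+\operatorname{Cov}(f,\nabla_u\log\mathsf w\mid u),
$$

and $|\nabla_u\log\mathsf w|^2\le C\beta^2N$. The claim follows from the law of total variance. ∎

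## IV. Sampling Approach

### A. Architecture

Given a realizable pattern $k$, let $X$ consist of all bond fields whose plaquette circulations equal $2\pi\lambda k_r$ for some real $\lambda$. Modulo $\mathcal G$, this space has three coordinates: $\lambda$ and the two axial circulations divided by $2\pi$. Let $a_0,a_1,a_2$ be the corresponding basis, chosen orthogonal to $\mathcal G$. For $k=0$ we omit $\lambda$ and $a_0$.

The fields $a_1,a_2$ are constant, with norm $2\pi$. Subtracting constant fields from any realization of $k$ and projecting shows that $|a_0|\le2D$. Put

$$
n=\dim X,\qquad \eta=\frac1{4\pi\beta N},\qquad \eta'=\frac{\pi\eta}{6D}.
$$

The sampler repeats a trial consisting of two stages until one trial succeeds.

**Generator.** In orthonormal coordinates on $X$, let $\zeta$ be the probability density proportional to $\prod_i\cos^2(\pi\sqrt n\,v_i/2)$ on $|v_i|\le n^{-1/2}$. Start from a sample of $\zeta$. In each step, do nothing with probability $1/2$. Otherwise, draw $v\sim\zeta$ and a uniform sign, and propose

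$$
\varphi'=T_v^{\pm1}\varphi,\qquad T_v\varphi=(1-\eta)\varphi+\eta v .
$$

Accept the move with probability $\min\{1,(1-\eta)^{\pm n}\mathsf w(\varphi')/\mathsf w(\varphi)\}$. This Metropolis chain is reversible for $\mu_X$.

**Decoder.** Let $\hat\varphi$ be the final state of the chain. The trial fails unless its three coordinates have the form

$$
(1-\eta)(1,n_1,n_2)+(t_0,t_1,t_2),\qquad n_j\in\mathbb Z,\quad t_j\in[0,\eta'].
$$

This representation is unique when it exists. In that case, put

$$
\varphi=\frac{\hat\varphi-\sum_jt_ja_j}{1-\eta},
$$

and accept it with probability $e^{-1}\mathsf w(\varphi)/\mathsf w(\hat\varphi)$. An accepted field is integral, lies in the cube and has pattern $k$. The spins are obtained by summing it along a spanning tree, starting from a uniform angle.

### B. Run length

**Lemma 4.** *For $\beta\ge\beta_0$, the generator is within total variation distance $\varepsilon'$ of $\mu_X$ after $C_\beta N^7\log(N/\varepsilon')$ steps.*

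*Proof.* The map $T_v$ preserves the cube and moves each bond by at most $2\pi\eta$. It changes $\log\mathsf w$ by at most one, so these proposals are accepted with probability at least $c$. The Dirichlet form of the chain is thus at least $c\,\mathcal D(f)$, where

$$
\mathcal D(f)=\Big\langle\int\big(f(T_v\varphi)-f(\varphi)\big)^2\zeta(v)\,dv\Big\rangle_{\mu_X}.
$$

For bounded $f$, put $\tilde f(\varphi)=\int f(T_v\varphi)\zeta(v)\,dv$. Then $\langle(f-\tilde f)^2\rangle\le\mathcal D(f)$, and

$$
\nabla\tilde f(\varphi)=-\frac{1-\eta}{\eta}\int\big(f(T_v\varphi)-f(\varphi)\big)\nabla\zeta(v)\,dv .
$$

Since $\int|\nabla\zeta|^2/\zeta=\pi^2n^2$ and $n\le N+2$, we have $\langle|\nabla\tilde f|^2\rangle\le C_\beta N^4\mathcal D(f)$. Proposition 3 now bounds the inverse spectral gap by $C_\beta N^6$. The chain is lazy, and its initial density relative to $\mu_X$ is at most $e^{C_\beta N\log N}$. The usual $L^2$ contraction estimate gives the claim. ∎

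In the $j$th trial, we restart the generator and run it to accuracy $\varepsilon_j=\varepsilon/(2j^2)$. No knowledge of $R_k$ is required.

## V. Results and Validation

We count real arithmetic operations, comparisons, rounding, elementary functions and uniform random numbers at unit cost. The absolute constant $\beta_0$ is enlarged where necessary.

### A. Accuracy and cost

**Theorem 1.** *Let $\beta\ge\beta_0$, let $k$ be any realizable pattern, and let $0<\varepsilon<1$. The sampler returns a configuration with exactly the charges $k$. Its law is within total variation distance $\varepsilon$ of $\pi_k$, and its expected cost is at most*

$$
C_\beta\,N^{15}R_k\log(2R_k/\varepsilon).
$$

*Proof.* Suppose first that $\hat\varphi$ has exactly the law $\mu_X$. Take any $\varphi$ in the support of $\pi_k$ and any $t_j\in[0,\eta']$. Since $\|\sum_jt_ja_j\|_\infty\le\pi\eta$, the field

$$
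\hat\varphi=(1-\eta)\varphi+\sum_jt_ja_j
$$

lies in the cube and is within $2\pi\eta$ of $\varphi$ on each bond. Thus $\mathsf w(\varphi)/\mathsf w(\hat\varphi)\le e$, and the acceptance rule is a valid probability.

The map $(\varphi,t)\mapsto\hat\varphi$ is injective, with constant Jacobian $(1-\eta)^{N-1}$. The accepted field therefore has density proportional to $\mathsf w(\varphi)$, so its law is exactly $\pi_k$.

On the cube, $|\lambda|\le2$ and the other two coordinates are at most $L/2$ in modulus. By Eq. (1), the normalization of $\mu_X$ in these coordinates is at most $4NZ(0)$. The success probability consequently satisfies

$$
p\ge\frac{(1-\eta)^{N-1}\eta'^3Z_k}{4eNZ(0)}\ge\frac1{C_\beta N^{11/2}R_k}.
$$

The same lower bound holds for $k=0$.

Now couple each actual trial to an ideal one. The probability that any of these couplings fails is at most $\sum_j\varepsilon_j<\varepsilon$, which proves the accuracy claim.

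Trial $j$ succeeds with probability at least $p-\varepsilon_j$, and this is at least $p/2$ once $j\ge p^{-1/2}$. The number of trials thus has a geometric tail on the scale $1/p$. A step of the chain costs $O(N^2)$, and the bases can be computed in $O(N^3)$ operations. Lemma 4 gives the stated cost. ∎

### B. Free energy of the defects

It remains to bound $R_k$. A direct spin-wave estimate fails because a shifted configuration may cross the walls at $\pm\pi$. As in proofs of the Mermin–Wagner theorem for singular interactions [16,17], we adapt the shift to rare clusters of bonds.

**Lemma 5.** *Let $a$ be integral, with $\|a\|_\infty\le\pi-\Delta$ and $0<\Delta\le1$. For $\beta\ge\beta_0$,*

$$
Z(a)\ge Z(0)\exp(-C_\Delta\beta|a|^2).
$$

*Proof.* Split $w=w_0+w_1$, with $w_1=e^{-\beta}\mathbf 1_{|x|<\pi}$. On $(-\pi,\pi)$,

$$
w_0(x)=\cos^2(x/2)\,e^{S(x)},\qquad e^{S(x)}=2\beta e^{-\beta}\int_0^1e^{t\beta(1+\cos x)}dt .
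$$

The function $S$ is even and non-increasing in $|x|$, and $S''\ge-\beta$. Expand $Z(a)=\sum_BZ_B(a)$, where $B$ is the set of bonds carrying $w_1$. Give $B$ the probability $Z_B(0)/Z(0)$.

By unimodality, integrating out all other bonds multiplies the weight of a bond $e$ by an even non-increasing function. Given the states of the other bonds, $e$ therefore belongs to $B$ with probability at most $\int w_1/\int w\le e^{-\beta}$. Counting connected sets shows that, for large $\beta$, the cluster of $B$ containing a given bond has a size with bounded second moment. Hence

$$
Q=|a|^2+\sum_{\mathcal C}|\mathcal C|^2\sum_{e\in\mathcal C}a_e^2\qquad\text{satisfies}\qquad\langle Q\rangle\le C|a|^2,
$$

where $\mathcal C$ runs over the clusters of $B$.

Call a cluster *light* if $a_{\mathcal C}=\sum_{e\in\mathcal C}|a_e|\le\Delta/4$, and *heavy* otherwise. The heavy clusters contain at most $16Q/\Delta^2$ bonds in total. On a light cluster all circulations vanish, by integrality. There we can write $a=\nabla\tau$ with $|\tau|\le a_{\mathcal C}$. Extend $\tau$ by zero and put $a'=a-\nabla\tau$. Then $a'$ vanishes on light clusters, $\|a'\|_\infty\le\pi-\Delta/2$, and $|a'|^2\le CQ$.

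We have $Z_B(a)=Z_B(a')=Z_B(-a')$. By the Cauchy–Schwarz inequality, $Z_B(a)$ is at least the integral of the geometric mean of the two shifted weights. On each bond, that mean is at least the unshifted weight times

$$
r_e(x)=\begin{cases}
e^{-\beta a_e'^2/2}\Big(1-\dfrac{\sin^2(a'_e/2)}{\cos^2(x/2)}\Big)_+,&e\notin B,\\[2mm]
\mathbf 1_{|x|<\pi-|a'_e|},&e\in B.
\end{cases}
$$

Insert these factors one at a time. They are even and non-increasing in $|x|$, so unimodality is preserved.

For $e\notin B$, the current marginal is $\cos^2(x/2)$ times a non-increasing function of $|x|$. The mean of $r_e$ is therefore at least

$$
\frac{e^{-\beta a_e'^2/2}}{\pi}\int_{-\pi}^{\pi}\big(\cos^2(x/2)-\sin^2(a'_e/2)\big)_+dx\ \ge\ e^{-C_\Delta\beta a_e'^2}.
$$

The mean of $r_e$ is one on light clusters and at least $\Delta/2\pi$ on heavy ones. Thus $Z_B(a)\ge Z_B(0)e^{-C_\Delta\beta Q}$. Jensen's inequality completes the proof. ∎

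**Theorem 2.** *Let $\beta\ge\beta_0$. Suppose that a realizable pattern $k$ has $m$ defects, which can be grouped into vortex–antivortex pairs of separation at most $d$. Then, for every even $L\ge4$,*

$$
R_k\le(2+d)^{C_m\beta}.
$$

*For fixed $m$ and $\beta$, the cost in Theorem 1 is therefore polynomial in $N$ and $\log(1/\varepsilon)$, wherever the defects are placed.*

*Proof.* The case $m=0$ is immediate. For $L$ below any bound $L_m$ there are finitely many patterns, and we apply Lemma 5 to a fixed realization of each. We may thus assume that $L$ is large.

Let $a^0$ be the lattice Coulomb field of $k$, with constants of modulus at most $\pi/L$ added to make it integral. We use the standard Green function estimates on the torus. The field of a pair at distance at most $d$ has squared norm at most $C\log(2+d)$. Its modulus at distance $s$ from the nearer defect is at most $C/(1+s)$. Hence

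$$
|a^0|^2\le C_m\log(2+d),\qquad\|a^0\|_\infty\le C_m,
$$

and at most $C_m$ exceptional bonds have $|a^0_e|>\pi/2$.

Put $\Delta=1/(m+1)$, and give each directed bond the length $\pi-\Delta-a^0_e$. Non-exceptional bonds have length greater than one. We claim that no cycle has negative length.

For noncontractible simple cycles this holds when $L$ is large. Consider a contractible simple cycle of $j$ bonds enclosing the charge $q$. Realizability gives $2|q|<j$, and neutrality gives $2|q|\le m$. Since these are integers,

$$
2\pi|q|\le\pi j\,\frac m{m+1}\le(\pi-\Delta)j,
$$

which proves the claim.

Let $\tau(x)\le0$ be the least length of a walk ending at $x$, allowing the empty walk. The triangle inequality shows that $a=a^0+\nabla\tau$ satisfies $\|a\|_\infty\le\pi-\Delta$. A simple path of negative length contains an exceptional bond and has at most $C_m$ bonds. Thus $|\tau|\le C_m$, and $\tau$ is supported on at most $C_m$ sites. It follows that $|a|^2\le C_m\log(2+d)$. Since $Z_k\ge Z(a)$, Lemma 5 applies. ∎

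### C. Physical and topological observables

Theorem 1 bounds the error in the mean of any bounded observable by $\varepsilon$ times its range. Since $|E|\le2JN$, the specific heat $\mathsf C=\operatorname{Var}(E)/k_BT^2$ of the generated ensemble satisfies

$$
|\mathsf C_{\rm gen}-\mathsf C_{\rm exact}|\le20\,k_B\beta^2N^2\varepsilon .
$$

Reducing this error costs only a logarithmic factor. Moreover, total variation distance cannot increase under a measurable map. The joint distribution of the persistence diagrams, Minkowski functionals and graph descriptors used in Ref. [1] is therefore also correct to within $\varepsilon$.

For comparison, consider rejection from an unconstrained sampler. Partition the sites into $N/4$ blocks of size $2\times2$. Given all spins outside a block, its plaquette takes each of the charges $0,\pm1$ with probability at least $c_\beta$. Any prescribed pattern thus has probability at most $(1-c_\beta)^{N/4}$. Theorems 1 and 2 replace this exponential overhead by a polynomial one.

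## VI. Conclusion and Outlook

We have shown that spin structures of the planar XY model can be reconstructed from a fixed number of prescribed defects, in polynomial time and with arbitrarily accurate Boltzmann statistics. The guarantee covers the energy fluctuations and global descriptors that limited the generative network of Ref. [1]. It holds at fixed low temperature for arbitrarily large lattices. For a bounded number of pairs of bounded separation, the factor $R_k$ is independent of the lattice size.

The result has three limitations. The constant $\beta_0$ has not been evaluated, and we do not claim that the theorems cover the temperatures simulated in Ref. [1]. The polynomial bound is far from practical, whereas a trained network needs only one forward pass. Finally, the bound on $R_k$ grows rapidly with the number of defects and does not give polynomial cost at a finite defect density.

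It would be of interest to extend Proposition 2 up to the Berezinskii–Kosterlitz–Thouless transition. The exact decoder could also be combined with learned proposals in the expanded ensemble.

## Appendix: Decomposition of the Star Weight

We prove Lemma 1 by covering the non-convex part of $W$ with thin tubes through the origin. Throughout, $\beta$ is large, and $\Omega=\{h:I(h)\ne\emptyset\}$. On $\Omega$ we have $|h|\le2\pi$. We set

$$
r=\tfrac1{100},\qquad\kappa_0=20/r,\qquad r_1=1/(10\kappa_0),\qquad\delta=\beta^{-2}.
$$

### 1. Convexity near the origin

Let $V(h,\xi)$ be a $C^2$ function for $|h|<r'\le r$ and $|\xi|\le4$, with first and second derivatives bounded by a power of $\beta$. Assume that:

- its Hessian is at least $\beta/4$ for $|\xi|\le1/2$;
- $V(h,\xi)\ge V(h,\xi')+c\beta$ whenever $|\xi|\ge1/2$ and $|\xi'|\le1/10$.

Then

$$
-\log\int_{I(h)}e^{-V}d\xi\quad\text{is $\beta/5$-strongly convex for }|h|<r'. \tag{A1}
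$$

Indeed, the integral is the minimum over $i,j$ of the integrals from $h_i-\pi$ to $h_j+\pi$. Each of these equals the integral over $[-1/2,1/2]$, up to a relative error that is exponentially small together with two derivatives. Prékopa's theorem applies to the latter integral, and a maximum of strongly convex functions is strongly convex.

The function $V_0$ satisfies both assumptions with $r'=r$. Its Hessian for $|\xi|\le1/2$ is at least $0.8\beta$.

### 2. Windows and the central component

Let $\omega=(p,\kappa)$ be uniformly distributed, with $p$ on the unit sphere of $H$ and $|\kappa|\le\kappa_0$. Write $t=p\cdot h$ and $h_\perp=h-tp$. Define

$$
b_p(h)=\big(1-|h_\perp|^2/\delta^2\big)_+,\qquad\mathcal N(h,\xi)=\int b_p^3\,e^{-8\beta(\xi-\kappa t)^2}d\omega .
$$

Suppose that $r/3\le|h|\le2\pi$ and $|\xi|\le4$. Then $\kappa_0|t|\ge5$ wherever $b_p>0$, so the $\kappa$ integral may be extended to the real line. This gives

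$$
\mathcal N=C\,\frac{\delta^2}{\sqrt\beta\,|h|^3}\int_0^1\frac{(1-v)^3\,dv}{1-\delta^2v/|h|^2},
$$

up to a relative error exponentially small in $C^2$. Using a fixed cutoff, we choose an even positive function $\bar{\mathcal N}$ that equals $\mathcal N$ for $|h|\ge r/2$ and for which $\log(\sqrt\beta\,\bar{\mathcal N}/\delta^2)$ is bounded in $C^2$, uniformly in $\beta$.

On the cube, we have

$$
\sum_i\varphi_i\sin\varphi_i\ge c_1|h|^2\qquad(|h|\le r). \tag{A2}
$$

For $|\xi|\le2$, this follows from $\varphi_i\sin\varphi_i\ge c\varphi_i^2$. For $|\xi|>2$, all $\varphi_i$ have the same sign, and the sum is at least $c\sum_i(\pi-|\varphi_i|)\ge c(\max_ih_i-\min_ih_i)$.

Put $c_0=\min\{c_1,1\}/4$ and $c_*=c_0r^2$, and define

$$
\chi(h)=e^{-c_0\beta(r^2-|h|^2)_+},\qquad V=V_0+8\beta(\xi-\kappa t)^2-\log\chi+\log\bar{\mathcal N},
$$

$$
g_\omega(h)=\int_{I(h)}e^{-V}d\xi,\qquad W_0=W-\int b_p^3g_\omega\,d\omega=\int_{I(h)}e^{-V_0}\Big(1-\chi\frac{\mathcal N}{\bar{\mathcal N}}\Big)d\xi .
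$$

All these functions of $h$ are even.

For $|h|\ge r/2$ we have $W_0=W(1-\chi)$. This vanishes for $|h|\ge r$, and $1-\chi$ is log-concave on $|h|<r$. For $|h|<2r/3$, the function $\chi\mathcal N/\bar{\mathcal N}$ is exponentially small in $C^2$. Applying Eq. (A1) in these two overlapping regions proves property (a).

### 3. Convexity and steepness of the tubes

Fix $\omega$ and put $U=-\log g_\omega$. We establish three properties.

*(i) $U$ is $\beta/5$-strongly convex for $|h|<r_1$.* Here $|\kappa t|\le1/10$, so Eq. (A1) applies to $V$.

*(ii) $U+C\beta|h|^2$ is convex on $\Omega$.* The Hessian of $V_0$ is at least $-\beta(|dh|^2+4\,d\xi^2)$. The Gaussian window contributes at least $8\beta\,d\xi^2-16\beta\kappa_0^2|dh|^2$. The function $-\log\chi+c_0\beta|h|^2$ is convex. Thus $V+C\beta|h|^2$ is jointly convex on the cube, and Prékopa's theorem applies.

*(iii) For $|h|\ge r_1$, wherever the derivatives exist,*

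$$
h\cdot\nabla U\ge c\sqrt\beta,\qquad|\nabla U|\le C\sqrt\beta\;h\cdot\nabla U. \tag{A3}
$$

To prove this, let $\rho=e^{-V}/g_\omega$ be the probability density of $\xi$ on $I(h)$. Let $\rho_\partial$ be the sum of its values at the two endpoints. Rescaling $h$ and $\xi$ together gives

$$
h\cdot\nabla U=\big\langle h\cdot\nabla_hV+\xi\,\partial_\xi V\big\rangle_\rho+\pi\rho_\partial-1 .
$$

The Gaussian window contributes nonnegatively to the average. By Eq. (A2), the averaged expression is at least $\frac\beta2\sum_i\varphi_i\sin\varphi_i-C$.

Call $\xi$ *interior* if it is at least $l=\beta^{-1/2}$ away from both endpoints. Then all $|\varphi_i|\le\pi-l$, while some $|\varphi_i|\ge r_1/2$. Hence $\sum_i\varphi_i\sin\varphi_i\ge cl$, and

$$
h\cdot\nabla U\ge c\sqrt\beta\,\mathbb P(\text{interior})+\pi\rho_\partial-C .
$$

Since $|\partial_\xi^2V|\le C\beta$, the density on any subinterval of length at most $3l$ is bounded by $C$ times its larger value at the ends of that subinterval. If $\ell(h)\le3l$, this gives $1\le Cl\rho_\partial$. Otherwise, a point within $l$ of the left endpoint satisfies $\rho(\xi)\le C[\rho_\partial+\rho(\xi+l)]$, where $\xi+l$ is interior. The right endpoint is treated alike. In both cases,

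$$
1\le Cl\rho_\partial+C\,\mathbb P(\text{interior}).
$$

We conclude that $h\cdot\nabla U\ge c(\sqrt\beta+\rho_\partial)$. Direct differentiation gives $|\nabla U|\le C\beta+\rho_\partial$, and Eq. (A3) follows.

### 4. Convex level sets

In the tube $|h_\perp|<\delta$ with $|h|\ge r_1$, Eq. (A3) implies

$$
|\partial_pU|\ge c\sqrt\beta,\qquad|\nabla U|\le C\sqrt\beta\,|\partial_pU| .
$$

Every vector $v$ therefore satisfies $\beta|v|^2\le C(\nabla U\cdot v)^2+C\beta^2|v_\perp|^2$. Together with (ii), this gives, almost everywhere and for a constant $C_1\ge1$,

$$
\nabla^2U(v,v)\ge-C_1(\nabla U\cdot v)^2-C_1\beta^2|v_\perp|^2 .
$$

Put $\gamma=2C_1$, $U_1=-\log b_p$ and $\Psi=U+U_1/\gamma$. We have

$$
\nabla^2U_1(v,v)\ge(\nabla U_1\cdot v)^2+2\beta^4|v_\perp|^2 .
$$

With $x=\gamma\nabla U\cdot v$ and $y=\nabla U_1\cdot v$, it follows that

$$
e^{-\gamma\Psi}\,\nabla^2e^{\gamma\Psi}(v,v)\ge-\tfrac12x^2+y^2+(x+y)^2+(2\beta^4-\gamma C_1\beta^2)|v_\perp|^2\ge0 .
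$$

For $|h|<r_1$, the same conclusion follows from (i). By (ii), $e^{\gamma\Psi}$ is locally semiconvex, so the singular part of its Hessian is nonnegative. Hence $e^{\gamma\Psi}$ is convex on $\Omega\cap\{b_p>0\}$. It diverges at the boundary, and we set $\Psi=\infty$ outside.

With $s_0=\Psi(0)+\sqrt\beta$, define

$$
K_\omega=b_p^{3-1/\gamma}\big(e^{-\Psi}-e^{-s_0}\big)_+,\qquad K_{\omega,s}=e^{-s_0}\,b_p^{3-1/\gamma}\,\mathbf 1_{\Psi\le s_0+s}.
$$

Then $K_\omega+\int_0^\infty K_{\omega,s}e^{-s}ds=b_p^3g_\omega$, which proves Eq. (2). Convexity of $e^{\gamma\Psi}$ gives the joint log-concavity in (b).

On $\{\Psi\ge s_0\}$ we have $h\cdot\nabla\Psi\ge c\sqrt\beta$. For $|h|\ge r_1$ this follows from Eq. (A3). For $|h|<r_1$ it follows from convexity, since $h\cdot\nabla\Psi\ge\Psi(h)-\Psi(0)$. Integrating along rays, and noting that $b_p$ does not decrease under contraction, gives the inequalities in (b).

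Finally, $\Psi$ increases along rays. By (i), the set $\{\Psi\le s_0+1\}$ therefore lies in the ball $|h|\le C\beta^{-1/4}$, where $\Psi$ is convex. Since $\log(e^x-e^{-s_0})$ is concave and increasing, $K_\omega$ is log-concave. Both $K_\omega$ and

$$
\bar K_\omega=b_p^{3-1/\gamma}\big(\min\{e^{-\Psi},e^{-s_0}\}-e^{-s_0-1}\big)_+
$$

are continuous and supported in this set.

On this set $b_p\ge e^{-C\sqrt\beta}$, and the logarithmic gradients of $W_0$ and $g_\omega$ are $O(\beta)$. Laplace bounds on the $\xi$ integrals give

$$
W_0(h)=W_0(0)\,e^{O(\sqrt\beta)},\qquad g_\omega(h)=W_0(0)\,e^{-c_*\beta+O(\sqrt\beta)} .
$$

These estimates prove the Lipschitz bound in (c). For $|h|\le\delta/2$ we have $b_p\ge3/4$ and $\Psi\le\Psi(0)+1$, which proves the lower bound in (c). ∎
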